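\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A one-scale proof of the sharp extension estimate\\ for the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chung recently deduced the full range of Fourier extension estimates for
the sphere, including the Knapp line, from OpenAI's critical local estimate
and its consequence in the strict range. A short deduction from the local
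estimate alone is given here. Each level set is treated with caps of a
single size, chosen according to the level, and all pairs of distinct caps
are controlled by one \(L^2\) bound. No Whitney decomposition or bilinear
interpolation is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two densities decide which extension estimates can hold on the sphere. The
constant density imposes a strict lower bound on the output exponent. The
indicator of a small cap imposes a second condition, in which equality is
allowed. An estimate at equality must be correct for caps of every size, so
it leaves no room for the small power losses of local restriction theory.

Let \(\sigma\) be surface measure on the unit sphere \(S^{n-1}\), write
\(e(t)=e^{2\pi it}\), and put
\[
 Ef(x)=\int_{S^{n-1}}e(x\cdot\omega)f(\omega)\dd\sigma(\omega),
 \qquad d=n-1,\qquad s=\frac{2n}{n-1}.
\]
We give a new proof of the following theorem of Chung
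\cite[Theorem~1.1]{chung}.

\begin{theorem}\label{thm:main}
For \(n\ge3\) and \(p,q\in[1,\infty]\), the operator \(E\) maps
\(L^p(\sigma)\) boundedly into \(L^q(\R^n)\) precisely when
\begin{equation}\label{eq:region}
 q>\frac{2n}{n-1}\qquad\text{and}\qquad q\ge\frac{n+1}{n-1}\,p'.
\end{equation}
\end{theorem}

The proof in \cite{chung} starts from two consequences of OpenAI's local
smoothing theorem (see \cite{wang} for an exposition of that theorem). The
first is the critical local estimate \cite[Lemma~9.2]{openai}, which we
quote in the form recorded in \cite[(3.1)]{chung}: for all \(\eta>0\),
\(R\ge1\) and \(f\in L^s(\sigma)\),
\begin{equation}\label{eq:input}
 \norm{Ef}_{L^s(B(0,R))}\le C_{n,\eta}R^\eta\norm f_{L^s(\sigma)}.
\end{equation}
The second is the part of Theorem~\ref{thm:main} in which both inequalities
are strict \cite[Corollary~9.3]{openai}. We use only the first. It is a deep
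result, and we do not reprove it. Every proof of Theorem~\ref{thm:main} must
yield it, since it follows from the theorem by H\"older's inequality. What
we simplify is the whole passage from \eqref{eq:input} to the global,
loss-free estimates. For this passage we quote only textbook facts.

Equality in the second condition of \eqref{eq:region} defines the Knapp
line. Beyond the Tomas--Stein range, the established route to this line is
that of Tao, Vargas and Vega \cite{TVV}. One interpolates a linear estimate
with a bilinear one, rescales the result to every pair of caps in a Whitney
decomposition, and sums by almost orthogonality. Kim
\cite[Section~3.3]{kim} follows this route for positively curved surfaces
in \(\R^3\), Craig and Stovall \cite{CS} develop it for hyperbolic surfaces,
and Chung carries it out for a three-parameter family of spherical phases.

We estimate level sets instead. Theorem~\ref{thm:main} will follow from the
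next statement by the Marcinkiewicz interpolation theorem.

\begin{theorem}[Level sets]\label{thm:level}
Let \(n\ge3\) and \(s<q<\infty\). If \(A\subset S^d\) is a Borel set of
measure \(M>0\), then
\[
 \bigl|\{|E\one_A|>\lambda M\}\bigr|
 \le C_{n,q}\,\lambda^{-q}M^{-(d+2)/d}\qquad(0<\lambda<1).
\]
\end{theorem}

Here the power of \(M\) must be exact, but a small power of \(\lambda\) may
be lost. Cut \(A\) into caps of diameter about \(KM^{1/d}\). At a point of
the level set, either a single cap is large or the pairs of distinct caps
are. In units of \(M^{-(d+2)/d}\), these alternatives occupy volumes at most
a constant times
\begin{equation}\label{eq:outline}
 \lambda^{-s-\epsilon}K^{\epsilon}
 \qquad\text{and}\qquad\lambda^{-4}K^{-2/n},
\end{equation}
respectively, for any \(\epsilon>0\). The choice \(K=\lambda^{-2n}\) proves
the theorem.

Two things make this shorter than the Whitney argument. The second bound in
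\eqref{eq:outline} is an \(L^2\) computation on the original sphere, where
positivity handles all pairs of caps together. Products are therefore never
rescaled or interpolated, and no \(L^p\) orthogonality lemma for them is
required. The first bound is needed only in weak type and only for a cap
centred at the pole. This leaves one parameter in the phase, and the local
loss can be removed by extracting a single sparse subset from a finite set
of lattice points.

Several ingredients are borrowed. Sparse sets come from Tao's epsilon
removal lemma \cite{tao-eps}; see also \cite{BG}. The alternative between
one cap and separated caps is a form of the broad--narrow dichotomy of
Bourgain and Guth \cite{BG}. The gain for separated caps in \(L^2\) goes
back to Moyua, Vargas and Vega \cite{MVV} and to \cite[Theorem~2.3]{TVV}.
From \cite{chung} we take the comparison of a very small cap with an
auxiliary one, the passage through exponential sums, and the idea of
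reaching the Radon transform by stereographic projection. Everything we need
from these sources is proved below.

\subsection*{Conventions and organization}

The dimension \(n\ge3\) is fixed, and \(b=s'=2n/(n+1)<2\). Constants
implicit in \(\lesssim\), \(\asymp\) and \(O(\cdot)\) depend only on \(n\)
and on any subscripts. We write \(|\cdot|\), \(\#\) and \(\cH^{d-1}\) for
Lebesgue, counting and Hausdorff measure. The \emph{\(r\)-grid} consists of
the cubes \(r(k+[0,1)^n)\), \(k\in\Z^n\). The residue of \(k\) modulo \(2\)
divides it into \(2^n\) \emph{parity classes}, and distinct cubes in one
class are at distance at least \(r\).

Section~\ref{sec:necessity} sets up cap coordinates and recalls why
\eqref{eq:region} is necessary. Sections~\ref{sec:cap}
and~\ref{sec:transverse} are independent of each other and supply the two
bounds in \eqref{eq:outline}. Both theorems are proved in
Section~\ref{sec:line}.

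\section{Necessary conditions}\label{sec:necessity}

Put \(a=1/(2\sqrt d)\) and \(I=[-a,a]^d\), so that \(|v|\le1/2\) on \(I\).
For \(0<\rho\le1\) and \(v\in I\), define
\[
 h_\rho(v)=\sqrt{1-\rho^2|v|^2},\qquad
 \phi_\rho(v)=\frac{1-h_\rho(v)}{\rho^2}=\frac{|v|^2}{1+h_\rho(v)},\qquad
 P_\rho(v)=(v,\phi_\rho(v)).
\]
Then \(P_\rho(v)\in[-\frac12,\frac12]^n\) and \(|P_\rho(v)|\le1\). From the
definition and \(\nabla\phi_\rho=v/h_\rho\),
\begin{equation}\label{eq:phase}
 \bigl|\phi_\rho(v)-\tfrac12|v|^2\bigr|\le\rho^2,\qquad
 |\nabla\phi_\rho|\le1,\qquad
 \partial_i^2\phi_\rho\ge1\quad(1\le i\le d).
\end{equation}
Set
\[
 T_\rho g(x)=\int_I e(x\cdot P_\rho(v))g(v)\dd v,\qquad
 D_\rho(x',x_n)=(\rho^{-1}x',-\rho^{-2}x_n).
\]
On the cap \(C_\rho=\{(\rho v,h_\rho(v)):v\in I\}\) one has
\(\dd\sigma=\rho^dh_\rho^{-1}\dd v\). The relation
\(f(\rho v,h_\rho(v))=h_\rho(v)g(v)\) matches functions \(f\) vanishing off
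\(C_\rho\) with functions \(g\) on \(I\), and substitution gives
\begin{equation}\label{eq:rescale}
 |Ef(D_\rho x)|=\rho^d|T_\rho g(x)|,\qquad
 |\det D_\rho|=\rho^{-(d+2)},\qquad
 \norm f_p\asymp\rho^{d/p}\norm g_p .
\end{equation}

\begin{proposition}\label{prop:necessary}
Boundedness of \(E:L^p(\sigma)\to L^q(\R^n)\) implies \eqref{eq:region}.
\end{proposition}

\begin{proof}
We may assume \(q<\infty\). The classical Bessel asymptotic
\cite[Chapter~VIII]{stein} reads
\[
 E1(x)=2|x|^{-d/2}\cos\bigl(2\pi|x|-\tfrac{\pi d}4\bigr)
        +O(|x|^{-d/2-1})\qquad(|x|\ge1).
\]
Hence \(E1\in L^q\) forces \(qd/2>n\), which is the first condition.
Next take \(g=1\) in \eqref{eq:rescale}. For \(|x|\le1/6\) we have
\(\operatorname{Re}T_\rho1(x)\ge|I|/2\). Boundedness therefore gives
\(\rho^{d-(d+2)/q}\lesssim_{p,q}\rho^{d/p}\), and letting \(\rho\to0\)
yields \((d+2)/q\le d/p'\).
\end{proof}

\section{Local restriction and a weak estimate for one cap}\label{sec:cap}

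This section contains our only use of \eqref{eq:input}. Its aim is a global
bound with the exact dependence on the size of the cap.

\begin{proposition}\label{prop:cap}
Let \(s<q<\infty\) and \(r>0\). If \(f\in L^s(\sigma)\) vanishes outside a
set of diameter at most \(r\), then
\[
 \bigl|\{|Ef|>\alpha\}\bigr|
 \lesssim_q r^{(d+2)(q/s-1)}\alpha^{-q}\norm f_s^q\qquad(\alpha>0).
\]
\end{proposition}

\subsection{Exponential sums over a cube}

We first put \eqref{eq:input} in a discrete form that is uniform in
\(\rho\).

\begin{lemma}\label{lem:local}
Let \(Y\subset\Z^n\) lie in a cube of side \(R\ge1\), and let
\(|c_x|\le1\). For \(\eta>0\) and \(0<\rho\le1\),
\begin{equation}\label{eq:sum}
 \int_I\Bigl|\sum_{x\in Y}c_x\,e(x\cdot P_\rho(v))\Bigr|^b\dd v
 \lesssim_\eta R^\eta\,\#Y .
\end{equation}
\end{lemma}

\begin{proof}
The map \(D_\rho\) sends \(B(0,R)\) into \(B(0,R/\rho^2)\), and
\((2d+2)/s=d\). Thus \eqref{eq:input} and \eqref{eq:rescale} give
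\[
 \norm{T_\rho g}_{L^s(B(0,R))}\lesssim_\eta(R/\rho^2)^\eta\norm g_s .
\]
Apply this with \(\rho_*=\max\{\rho,R^{-n}\}\) in place of \(\rho\), where
the loss is at most \(R^{(2n+1)\eta}\). By \eqref{eq:phase},
\(|\phi_\rho-\phi_{\rho_*}|\le2R^{-2n}\). Hence
\(|T_\rho g-T_{\rho_*}g|\lesssim R^{1-2n}\norm g_s\) on \(B(0,R)\), and this
difference has norm \(O(\norm g_s)\) in \(L^s(B(0,R))\). As \(\eta\) is
arbitrary,
\begin{equation}\label{eq:uniform}
 \norm{T_\rho g}_{L^s(B(0,R))}\lesssim_\eta R^{\eta/b}\norm g_s
 \qquad(R\ge1,\ 0<\rho\le1).
\end{equation}

Translating \(Y\) does not change the modulus of the sum, so assume
\(0\in Y\). The function
\(\psi=\sum_{x\in Y}c_x\one_{x+[-1/2,1/2)^n}\) is supported in
\(B(0,2\sqrt nR)\), satisfies \(\norm\psi_b^b\le\#Y\), and has
\[
 \int\psi(y)e(y\cdot\xi)\dd y
 =\prod_{i=1}^n\frac{\sin\pi\xi_i}{\pi\xi_i}\,
   \sum_{x\in Y}c_x\,e(x\cdot\xi).
\]
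At \(\xi=P_\rho(v)\) the product is at least \((2/\pi)^n\). The dual of
\eqref{eq:uniform}, applied to \(\psi\), now gives \eqref{eq:sum}.
\end{proof}

\subsection{Sparse sets}

For a positive integer \(R\), call a nonempty set \(Y\subset\Z^n\)
\emph{\(R\)-sparse} if \(\#Y\le R\) and \(Y\) is a union of sets \(Y_j\),
each lying in a cube of side \(R\), at mutual distances at least
\(R^{10}\). The sums over different \(Y_j\) are almost orthogonal even on
cubes so small that their moduli are almost constant.

\begin{lemma}\label{lem:sparse}
Estimate \eqref{eq:sum} also holds for every \(R\)-sparse set \(Y\).
\end{lemma}

\begin{proof}
Divide \(I\) into cubes \(\theta\) of side \(2aR^{-3}\). For
\(z\in\R^n\) with \(|z|\ge1\), we claim that
\begin{equation}\label{eq:decay}
 \Bigl|\frac1{|\theta|}\int_\theta e(z\cdot P_\rho(v))\dd v\Bigr|
 \lesssim R^3|z|^{-1/2}.
\end{equation}
By van der Corput's lemma \cite[Chapter~VIII]{stein}, the integral of
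\(e(\varphi)\) over an interval is \(O(\mu^{-1/2})\) if
\(|\varphi''|\ge\mu\), and is \(O(\mu^{-1})\) if \(\varphi'\) is monotone
and \(|\varphi'|\ge\mu\). Choose \(i\le d\) with \(|z_i|\) largest, and
regard \(\varphi=z\cdot P_\rho\) as a function of \(v_i\). If
\(|z_i|\le2|z_n|\), then \eqref{eq:phase} gives
\(|\varphi''|\ge|z_n|\gtrsim|z|\). Otherwise it shows that \(\varphi'\) is
monotone and \(|\varphi'|\ge|z_i|/2\gtrsim|z|\). Integration in the other
variables proves \eqref{eq:decay}.

Let \(G\) be the sum in \eqref{eq:sum}, let \(G_j\) be its part over
\(Y_j\), and put \(H=\sum_j|G_j|^2\). Expand \(|G|^2\) into at most \(R^2\)
terms \(c_x\overline{c_y}\,e((x-y)\cdot P_\rho)\). The terms with \(x,y\)
in the same \(Y_j\) add up to \(H\). Each has gradient \(O(R)\), so \(H\)
varies by \(O(1)\) on \(\theta\). By \eqref{eq:decay}, each remaining term
has mean \(O(R^{-2})\) on \(\theta\). Since \(b<2\), for every
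\(v\in\theta\) we obtain
\[
 \frac1{|\theta|}\int_\theta|G|^b
 \le\Bigl(\frac1{|\theta|}\int_\theta|G|^2\Bigr)^{b/2}
 \lesssim\bigl(1+H(v)\bigr)^{b/2}
 \le1+\sum_j|G_j(v)|^b .
\]
Integrate over \(v\in\theta\), sum over \(\theta\), and apply
Lemma~\ref{lem:local} to each \(G_j\).
\end{proof}

Every finite set has a sparse subset of nearly the same size.

\begin{lemma}\label{lem:subset}
Let \(X\subset\Z^n\) have \(N\ge1\) elements, and let \(L\) be a positive
integer. For some \(R\le N^{10^L}\) there is an \(R\)-sparse set
\(Y\subset X\) with \(\#Y\ge2^{-n}L^{-1}N^{1-1/L}\).
\end{lemma}

\begin{proof}
Put \(R_k=N^{10^k}\). The \(R_k\)-grids are nested. For \(x\in X\), let
\(N_k(x)\) count the points of \(X\) in the cube of the \(R_k\)-grid
containing \(x\). Since \(1\le N_0(x)\le\dots\le N_L(x)\le N\), there is
\(k\in\{0,\dots,L-1\}\) with
\[
 N_k(x)\ge N^{-1/L}N_{k+1}(x).
\]
Fix a \(k\) that works for at least \(N/L\) points, and call these points
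good. In each \(R_{k+1}\)-cube containing a good point, select one
\(R_k\)-cube containing a good point. It holds at least the fraction
\(N^{-1/L}\) of the points of \(X\) in the larger cube. The selected cubes
thus hold at least \(L^{-1}N^{1-1/L}\) points of \(X\). Sort these points by
the parity class of their \(R_{k+1}\)-cube, and let \(Y\) be the largest
class. It is \(R_k\)-sparse, because \(R_{k+1}=R_k^{10}\) and \(N\le R_k\).
\end{proof}

\subsection{Counting large values}

\begin{proof}[Proof of Proposition~\ref{prop:cap}]
Let \(\norm g_s=1\), and suppose that \(|T_\rho g|>\alpha\) on a set
\(X\subset\Z^n\) of \(N\ge1\) points. Take \(R\) and \(Y\) from
Lemma~\ref{lem:subset}, and choose unimodular \(c_x\) with
\(c_xT_\rho g(x)=|T_\rho g(x)|\). By H\"older's inequality and
Lemma~\ref{lem:sparse},
\[
 \alpha\,\#Y\le\int_I g(v)\sum_{x\in Y}c_x\,e(x\cdot P_\rho(v))\dd v
 \lesssim_\eta(R^\eta\,\#Y)^{1/b}.
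\]
Hence \(\#Y\lesssim_\eta R^{\eta s/b}\alpha^{-s}\), and so
\[
 N^{1-1/L-10^L\eta s/b}\lesssim_{L,\eta}\alpha^{-s}.
\]
Choose \(L\) large and then \(\eta\) small so that the exponent of \(N\) is
at least \(s/q\). This gives
\(\#\{x\in\Z^n:|T_\rho g(x)|>\alpha\}\lesssim_q\alpha^{-q}\). Replacing
\(g\) by \(e(y\cdot P_\rho)g\) gives the same bound on \(y+\Z^n\).
Integration over \(y\in[0,1)^n\) and homogeneity yield
\[
 \bigl|\{|T_\rho g|>\alpha\}\bigr|\lesssim_q\alpha^{-q}\norm g_s^q
 \qquad(g\in L^s(I),\ 0<\rho\le1).
\]

If \(r\le a\), rotate a point of the given set to the north pole. Then
\(f\) vanishes off \(C_\rho\) with \(\rho=r/a\), and \eqref{eq:rescale}
gives
\[
 \bigl|\{|Ef|>\alpha\}\bigr|
 =\rho^{-(d+2)}\bigl|\{|T_\rho g|>\alpha\rho^{-d}\}\bigr|
 \lesssim_q\rho^{q(d-d/s)-(d+2)}\alpha^{-q}\norm f_s^q .
\]
This is the assertion, since \(d-d/s=(d+2)/s\). If \(r>a\), split the
sphere into \(O(1)\) sets of diameter at most \(a\) and use the case
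\(r=a\).
\end{proof}

\section{A transverse gain on the sphere}\label{sec:transverse}

We turn to pairs of distinct caps. Their total energy will be reduced to an
integral of the Radon transform of a set in \(\R^d\).

\subsection{An estimate for hyperplane sections}

The following lemma is also a consequence of the \(L^{(d+1)/d}\to L^{d+1}\)
bound of Oberlin and Stein \cite{OS}. We include the usual
frequency-splitting proof; compare \cite[Lemma~4.1]{chung}.

\begin{lemma}\label{lem:radon}
Let \(U\subset\R^d\) be a bounded Borel set. For \(\omega\in S^{d-1}\) and
\(t\in\R\), put \(\cR(\omega,t)=\cH^{d-1}\{V\in U:V\cdot\omega=t\}\). Then
\[
 \int_{U\cap\{|W|\ge r\}}\cR\Bigl(\frac W{|W|},|W|\Bigr)\frac{\dd W}{|W|}
 \lesssim r^{-2/n}|U|^{2-2/n}\qquad(r>0).
\]
\end{lemma}

\begin{proof}
Assume \(|U|>0\). The Fourier transform of \(\cR(\omega,\cdot)\) is
\(\tau\mapsto\widehat{\one_U}(\tau\omega)\). Write \(\cR=\cR_0+\cR_1\),
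where \(\cR_0\) carries the frequencies \(|\tau|\le\Lambda\). Then
\(|\cR_0|\le2\Lambda|U|\), while Plancherel's theorem gives
\[
 \iint|\cR_1|^2\dd t\dd\omega
 =2\int_{|\xi|>\Lambda}|\widehat{\one_U}(\xi)|^2|\xi|^{1-d}\dd\xi
 \le2\Lambda^{1-d}|U|.
\]
Use Cauchy--Schwarz and polar coordinates on the term with \(\cR_1\). The
shell \(\ell\le|W|<2\ell\) then contributes at most a constant times
\[
 \ell^{-1}\bigl(\Lambda|U|^2+(\ell/\Lambda)^{(d-1)/2}|U|\bigr).
\]
For \(\Lambda=\ell\,(\ell|U|)^{-2/n}\) this equals
\(2\ell^{-2/n}|U|^{2-2/n}\). Sum over \(\ell=r,2r,4r,\dots\).
\end{proof}

\subsection{The energy of separated pairs}

In the next bound the number and the sizes of the pieces are unrestricted.

\begin{proposition}\label{prop:pairs}
Let \(B\subset S^d\) have diameter at most \(1\) and be a finite union of
Borel sets \(B_j\) at mutual distances at least \(r>0\). With
\(z_j=E\one_{B_j}\),
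\[
 \int_{\R^n}\Bigl(\Bigl|\sum_{j\ne k}z_j\overline{z_k}\Bigr|^2
       +\sum_{j\ne k}|z_jz_k|^2\Bigr)
 \lesssim r^{-2/n}\sigma(B)^{3-2/n}.
\]
\end{proposition}

\begin{proof}
\emph{Reduction to spherical sections.}
Consider the map \(\Delta(v',v)=v'-v\) on \(S^d\times S^d\). For
\(0<|\xi|<2\) put \(\Sigma_\xi=\{v\in S^d:|v+\xi|=1\}\). By the coarea
formula, \(\Delta\) pushes \(\sigma\times\sigma|_B\) forward to the measure
with density
\begin{equation}\label{eq:density}
 F^*(\xi)=\frac{\cH^{d-1}(B\cap\Sigma_\xi)}{|\xi|\sqrt{1-|\xi|^2/4}}
 \qquad(0<|\xi|<2).
\end{equation}
Indeed, \((D\Delta)(D\Delta)^{\mathsf T}
=2\,\mathrm{Id}-vv^{\mathsf T}-v'v'^{\mathsf T}\) has the eigenvalues
\(1\pm v\cdot v'\) and \(d-1\) further eigenvalues equal to \(2\). The
Jacobian is therefore \(2^{(d-1)/2}\sqrt{1-(v\cdot v')^2}\), which is
positive almost everywhere. The fibre over \(\xi\) is the image of
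\(\Sigma_\xi\) under \(v\mapsto(v+\xi,v)\), a map that multiplies lengths
by \(\sqrt2\), and on this fibre \(v\cdot v'=1-|\xi|^2/2\).

Let \(F_{jk}\ge0\) be the density of the pushforward of
\(\sigma|_{B_j}\times\sigma|_{B_k}\), and put \(F=\sum_{j\ne k}F_{jk}\).
The inverse Fourier transform of \(F_{jk}\) is \(z_j\overline{z_k}\). By
Plancherel's theorem and positivity, the integral to be estimated equals
\(\norm F_2^2+\sum_{j\ne k}\norm{F_{jk}}_2^2\le2\norm F_2^2\). Since
\(F\le F^*\) almost everywhere, \eqref{eq:density} and the bound on the
diameter of \(B\) give
\begin{equation}\label{eq:sections}
 \norm F_2^2\le\int F^*F
 \lesssim\int_B\int_{B\cap\{|u-w|\ge r\}}
    \frac{\cH^{d-1}(B\cap\Sigma_{u-w})}{|u-w|}\dd\sigma(w)\dd\sigma(u).
\end{equation}

\smallskip
\emph{Flattening the sections.}
For \(u,v,w\in S^d\),
\[
 |v+u-w|^2-1=2(v+u)\cdot(u-w).
\]
Thus, for fixed \(u\in B\), all the spheres \(\Sigma_{u-w}\) pass through
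\(-u\), and we project stereographically from that point. Rotate so that
\(u=(0,1)\in\R^d\times\R\), and put
\[
 \Pi(V)=\frac{(2V,\,1-|V|^2)}{1+|V|^2},\qquad U=\Pi^{-1}(B).
\]
The set \(B\) lies in the upper hemisphere, so \(U\) lies in the unit ball
of \(\R^d\). There the conformal factor \(2/(1+|V|^2)\) of \(\Pi\) is
between \(1\) and \(2\). In particular \(|U|\le\sigma(B)\). For
\(v=\Pi(V)\) and \(w=\Pi(W)\),
\[
 (v+u)\cdot(u-w)=\frac{4(|W|^2-V\cdot W)}{(1+|V|^2)(1+|W|^2)},\qquad
 |u-w|=\frac{2|W|}{\sqrt{1+|W|^2}} .
\]
Hence \(\Pi^{-1}(\Sigma_{u-w})\) is the hyperplane \(V\cdot W=|W|^2\), and
\(|W|\le|u-w|\le2|W|\) for \(W\in U\). The inner integral in
\eqref{eq:sections} is therefore at most a constant times
\[
 \int_{U\cap\{|W|\ge r/2\}}\cR\Bigl(\frac W{|W|},|W|\Bigr)\frac{\dd W}{|W|}
 \lesssim r^{-2/n}\sigma(B)^{2-2/n},
\]
by Lemma~\ref{lem:radon}. Integration over \(u\in B\) finishes the proof.
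\end{proof}

\section{The finite Knapp line from one scale}\label{sec:line}

Propositions~\ref{prop:cap} and~\ref{prop:pairs} are joined by an inequality
for finitely many complex numbers:
\begin{equation}\label{eq:dichotomy}
 \Bigl|\sum_jz_j\Bigr|^2
 \le\max_j|z_j|^2+\Bigl|\sum_{j\ne k}z_j\overline{z_k}\Bigr|
      +\Bigl(\sum_{j\ne k}|z_jz_k|^2\Bigr)^{1/2}.
\end{equation}
To check it, call the first and last terms on the right \(m\) and
\(\beta\), and put \(S=\sum_j|z_j|^2\). Then
\(S^2=\sum_j|z_j|^4+\beta^2\), so \(\beta\le S\) and
\(S^2\le mS+\beta S\). Thus \(S\le m+\beta\), and expanding the left side
gives \eqref{eq:dichotomy}.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let \(r=KM^{1/d}\) and \(t>s\), with \(K\) and \(t\) to be chosen.
Partition the sphere into \(O(1)\) Borel sets of diameter at most \(1\), and
subdivide each according to the parity classes of the \(r\)-grid. This
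splits \(A\) into at most \(C_n\) sets \(B\). Each has diameter at most
\(1\) and is a finite union of pieces \(B_j\) of diameter at most
\(\sqrt n\,r\), at mutual distances at least \(r\). It suffices to bound the
measure of \(\{|E\one_B|>\alpha\}\) for \(\alpha=\lambda M/C_n\).

On this set, one of the three terms on the right of \eqref{eq:dichotomy},
with \(z_j=E\one_{B_j}\), exceeds \(\alpha^2/3\). For the first term apply
Proposition~\ref{prop:cap} with exponent \(t\) to each \(\one_{B_j}\), and
note that \(\sum_j\sigma(B_j)^{t/s}\le M^{t/s}\). For the other two apply
Chebyshev's inequality and Proposition~\ref{prop:pairs}. We obtain
\begin{align*}
 \bigl|\{|E\one_B|>\alpha\}\bigr|
 &\lesssim_t(\lambda M)^{-t}r^{(d+2)(t/s-1)}M^{t/s}
      +(\lambda M)^{-4}r^{-2/n}M^{3-2/n}\\
 &=M^{-(d+2)/d}
     \bigl(\lambda^{-t}K^{(d+2)(t/s-1)}+\lambda^{-4}K^{-2/n}\bigr).
\end{align*}
Take \(K=\lambda^{-2n}\). The second term in parentheses is then \(1\), and
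the first is \(\lambda^{-t-2n(d+2)(t/s-1)}\). For \(t\) close enough to
\(s\), depending only on \(n\) and \(q\), both are at most
\(\lambda^{-q}\).
\end{proof}

To pass from sets to functions we use the Marcinkiewicz theorem in the form
due to Stein and Weiss \cite[Chapter~V, Section~3]{SW}. Suppose that
\(1<p_i\le q_i<\infty\) for \(i=0,1\), with \(p_0\ne p_1\) and
\(q_0\ne q_1\), and that a linear operator \(T\) satisfies
\begin{equation}\label{eq:rwt}
 \alpha^{q_i}\bigl|\{|T\one_A|>\alpha\}\bigr|\le C\sigma(A)^{q_i/p_i}
 \qquad(i=0,1)
\end{equation}
for all measurable \(A\) and all \(\alpha>0\). If \((1/p,1/q)\) lies on the
open segment joining the points \((1/p_i,1/q_i)\), then
\(\norm{Tf}_q\le C'\norm f_p\) for all simple \(f\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessary}. For \(q=\infty\),
sufficiency follows from \(\norm{Ef}_\infty\le\norm f_1\) and the
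finiteness of \(\sigma\).

For \(s<q<\infty\), define \(p(q)\) by
\[
 \frac1{p(q)}=1-\frac{d+2}{dq}.
\]
Then \(1<p(q)<s<q\), and \eqref{eq:region} says that \(p\ge p(q)\). Let
\(\sigma(A)=M>0\). With \(\lambda=\alpha/M\), Theorem~\ref{thm:level} gives
\[
 \alpha^q\bigl|\{|E\one_A|>\alpha\}\bigr|
 \lesssim_qM^{q-(d+2)/d}=M^{q/p(q)}
\]
for \(0<\alpha<M\). The level set is empty when \(\alpha\ge M\). Thus \(E\)
satisfies \eqref{eq:rwt} for any \(s<q_0<q<q_1<\infty\), with
\(p_i=p(q_i)\). Since \(1/p(q)\) is a nonconstant affine function of
\(1/q\), interpolation and H\"older's inequality give
\[
 \norm{Ef}_q\lesssim_q\norm f_{p(q)}\lesssim\norm f_p
 \qquad(p\ge p(q))
\]
for simple \(f\). Convergence in \(L^{p(q)}(\sigma)\) implies pointwise
convergence of the extensions, so Fatou's lemma extends the estimate to
every \(f\in L^p(\sigma)\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
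\textsc{J. Bourgain and L. Guth}.
Bounds on oscillatory integral operators based on multilinear estimates.
\emph{Geom. Funct. Anal.} \textbf{21} (2011), 1239--1295.

\bibitem{chung}
\textsc{P.-H. Chung}.
The sharp Fourier extension estimate for the sphere.
Preprint, arXiv:2611.11060 (2026).

\bibitem{CS}
\textsc{S. Craig and B. Stovall}.
End-line Fourier restriction for hyperbolic surfaces in three dimensions.
Preprint, arXiv:2611.17553 (2026).

\bibitem{kim}
\textsc{J. Kim}.
Some remarks on Fourier restriction estimates.
Preprint, arXiv:1702.01231 (2017).

\bibitem{MVV}
\textsc{A. Moyua, A. Vargas and L. Vega}.
Restriction theorems and maximal operators related to oscillatory integrals
in \(\R^3\).
\emph{Duke Math. J.} \textbf{96} (1999), 547--574.

\bibitem{OS}
\textsc{D. M. Oberlin and E. M. Stein}.
Mapping properties of the Radon transform.
\emph{Indiana Univ. Math. J.} \textbf{31} (1982), 641--650.

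\bibitem{openai}
\textsc{OpenAI}.
Local smoothing for the Euclidean wave equation.
Preprint (25 October 2026).

\bibitem{stein}
\textsc{E. M. Stein}.
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals}.
Princeton Mathematical Series, vol.~43 (Princeton University Press, 1993).

\bibitem{SW}
\textsc{E. M. Stein and G. Weiss}.
\emph{Introduction to Fourier Analysis on Euclidean Spaces}.
Princeton Mathematical Series, vol.~32 (Princeton University Press, 1971).

\bibitem{tao-eps}
\textsc{T. Tao}.
The Bochner--Riesz conjecture implies the restriction conjecture.
\emph{Duke Math. J.} \textbf{96} (1999), 363--375.

\bibitem{TVV}
\textsc{T. Tao, A. Vargas and L. Vega}.
A bilinear approach to the restriction and Kakeya conjectures.
\emph{J. Amer. Math. Soc.} \textbf{11} (1998), 967--1000.

\bibitem{wang}
\textsc{X. Wang}.
OpenAI's proof of the local smoothing conjecture: A harmonic analytic
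perspective.
Preprint, arXiv:2611.30274 (2026).

\end{thebibliography}
\end{document}
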